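\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\bS}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Homogeneous solutions of stationary Navier-Stokes equations with finitely many singular rays: classification without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend \v{S}ver\'ak's classification of $(-1)$-homogeneous solutions of the three dimensional stationary Navier-Stokes equations to solutions with any finite number of singular rays, with no symmetry or smallness assumption. Suppose that the tangential velocity grows at most like the inverse distance to the rays, that no ray is a source, and that the head pressure is bounded above on the unit sphere. Then the solution is either an explicit irrotational flow or a Landau solution with a line vortex, possibly zero, on its axis. The head pressure condition is not needed at rays where the suction exceeds a critical value. We also construct rotational solutions, with rays in arbitrary positions, which show that this value is sharp and that neither the condition on sources nor the one on the head pressure can be dropped.
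\end{abstract}

\section{Introduction}

We are concerned with the stationary Navier-Stokes equations in three dimensions,
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0 .
\end{equation}
A solution on a cone is called $(-1)$-homogeneous if $u(x)=\lambda u(\lambda x)$ and $p(x)=\lambda^2p(\lambda x)$ for all $\lambda>0$. It is determined by its restriction to the unit sphere, and an isolated singularity on $\bS$ corresponds to a singular ray in $\R^3$. On $\bS$ we write
\[
u=f\,x+v,\qquad \Phi=p+\tfrac12|u|^2 .
\]
Here $f$ is the radial velocity, $v$ is tangent to $\bS$, and $\Phi$ is the head pressure.

The basic examples are the jets of Landau \cite{Landau}. For $\beta\in\R^3$, $0<|\beta|<1$, they are given on $\bS$ by
\begin{equation}\label{Landau}
u^\beta=\Big(\frac{2(1-|\beta|^2)}{(1-\beta\cdot x)^2}-2\Big)x+\frac{2\big(\beta-(\beta\cdot x)x\big)}{1-\beta\cdot x}.
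\end{equation}
\v{S}ver\'ak \cite{Sverak} proved that there are no other nonzero $(-1)$-homogeneous solutions smooth on the whole sphere. The axisymmetric case had been settled by Tian and Xin \cite{TianXin}.

Solutions with singular rays arise in models of tornadoes and jets, see Serrin \cite{Serrin} and Pillow and Paull \cite{PP}. Li, Li and Yan \cite{LLY1,LLY2} classified the axisymmetric no-swirl solutions which are smooth away from the two poles, and constructed solutions with swirl in \cite{LLY1,LLY3}. Their aim was to understand all solutions on $\bS\setminus\{P_1,\dots,P_m\}$, and the classification of these is the first question in the survey \cite{Survey}. Without axisymmetry, there is a removable singularity theorem, together with examples having any number of rays, in \cite{LLY5}. Yan \cite{Yan} obtained local expansions near logarithmic singularities. To our knowledge, all earlier classifications of solutions with non-removable singular rays assume axisymmetry, and so allow at most two opposite rays.

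In this paper the points $P_1,\dots,P_m\in\bS$ are distinct and otherwise arbitrary. Set
\[
\Sigma:=\bS\setminus\{P_1,\dots,P_m\},
\]
let $\rho_j$ be the geodesic distance to $P_j$, and let $D_R(P_j)=\{\rho_j<R\}$. By a \emph{solution on $\Sigma$} we mean a $(-1)$-homogeneous smooth solution of (\ref{NS}) in the cone over $\Sigma$ such that
\begin{equation}\label{growth}
|v|\le C/\rho_j\quad\text{near }P_j,\qquad 1\le j\le m,
\end{equation}
for some constant $C$. No growth condition is imposed on $f$. All the axisymmetric no-swirl solutions of \cite{LLY2} satisfy (\ref{growth}).

For $\sigma,\Gamma\in\R^m$ with $\sum_j\Gamma_j=0$, define on $\Sigma$
\begin{equation}\label{pot}
u^{\sigma,\Gamma}:=\sum_{j=1}^m\frac{\sigma_j(P_j-x)+\Gamma_j\,P_j\times x}{2(1-P_j\cdot x)} .
\end{equation}
This is a classical irrotational solution, with $p=-\frac12|u^{\sigma,\Gamma}|^2$. The $j$-th ray absorbs the volume $2\pi\sigma_j$ per unit length and carries the circulation $2\pi\Gamma_j$. For a general solution, the absorbed volume is measured by
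\[
Q_j(\rho):=-\int_{\partial D_\rho(P_j)}v\cdot\nabla\rho_j .
\]
We consider two conditions at a point $P_j$. The first says that the ray is not a source and that the head pressure has an upper bound. The second says that the ray is a strong sink.
\begin{itemize}
\item[(A)] $\limsup_{\rho\to0}Q_j(\rho)\ge0$, and $\Phi$ is bounded above near $P_j$ on $\bS$.
\item[(B)] $\limsup_{x\to P_j}\rho_j\,v\cdot\nabla\rho_j<-2$.
\end{itemize}

\begin{thm}\label{thm1}
Let $u$ be a solution on $\Sigma$ which satisfies (A) at every $P_j$. Then one of the following holds.

(i) $u=u^{\sigma,\Gamma}$, where $\sigma_j\ge0$ for all $j$ and $\sum_j\Gamma_j=0$.

(ii) For some $0<|\beta|<1$ and $\Gamma_0\in\R$, with $e=\beta/|\beta|$,
\[
u=u^\beta+\Gamma_0\,\frac{e\times x}{|e\times x|^2}.
\]
Here $\Gamma_0=0$ unless both $e$ and $-e$ are among the $P_j$.

Conversely, all these fields are solutions on $\Sigma$ satisfying (A) at every $P_j$.
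\end{thm}

For $m=0$ this is \v{S}ver\'ak's theorem. The family (ii) is known, see \cite[Section 2.2.1]{Survey}. What is new is that the list is complete. In particular, a single sink, however weak, excludes every rotational solution in this class. So do two non-removable rays which are not opposite.

\begin{thm}\label{thm2}
Let $u$ be a solution on $\Sigma$ which satisfies (A) or (B) at each $P_j$, and (B) at one of them at least. Then $u=u^{\sigma,\Gamma}$, where $\sigma_j\ge0$ for all $j$ and $\sum_j\Gamma_j=0$.
\end{thm}

When (B) holds at every ray, the hypotheses involve only $v$. For two opposite rays and no swirl, (\ref{pot}) with $\sigma_1,\sigma_2>2$ is the extremal solution $U_\theta^*(c_1,c_2)$ of \cite[Theorem 1.1]{LLY2} with $c_1,c_2>-1$. Theorem \ref{thm2} shows that this solution is determined by its two sinks among all solutions on $\Sigma$ with zero circulation, axisymmetric or not. Note also that $u^\beta$ tends, as $|\beta|\to1$, to a line sink with $\sigma=4$. Thus (B) covers the sinks by which strong jets act on the surrounding fluid.

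The hypotheses are sharp, wherever the rays are placed.

\begin{thm}\label{thm3}
Let $\sum_j\sigma_j>2$, $\sum_j\Gamma_j=0$ and $\sigma_1<2$. Then there are infinitely many solutions on $\Sigma$, with vorticity not identically zero, whose tangential parts differ from that of $u^{\sigma,\Gamma}$ by $o(1/\rho_j)$ at every $P_j$. Their head pressure is bounded near $P_2,\dots,P_m$. Near $P_1$ it is bounded if $\sigma_1<0$, comparable to $(\ln\rho_1)^2$ if $\sigma_1=0$, and comparable to $\rho_1^{-2\sigma_1}$ if $0<\sigma_1<2$.
\end{thm}

Theorems \ref{thm2} and \ref{thm3} together give the following criterion.

\begin{cor}
Let $\sum_j\sigma_j>2$, $\sum_j\Gamma_j=0$, and $\sigma_j\ne2$ for all $j$. Then $u^{\sigma,\Gamma}$ is the only solution on $\Sigma$ whose tangential part agrees with that of $u^{\sigma,\Gamma}$ up to $o(1/\rho_j)$ at every $P_j$ if and only if $\min_j\sigma_j>2$.
\end{cor}

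\begin{rmk}
The inequality in (B) has to be strict. The solutions of \cite{LLY2} with $c_1=c_2=-1$ and $c_3>0$ are rotational, and $\rho_j\,v\cdot\nabla\rho_j\to-2$ at both poles. On the other hand, we do not classify the solutions with sources, or with unbounded head pressure at a weak ray. Nor do our results address solutions which are not homogeneous.
\end{rmk}

We now describe the proof. The equations on the sphere and the modified head pressure $B$ in (\ref{defs}) come from \cite{Sverak}. There the problem is reduced to the Liouville equation by an integration over the closed sphere, which fails in the presence of sinks or vortices. We instead shift $f$ by a constant to obtain a nonnegative solution $a$ of an equation of Keller-Segel type, and compute how much of $1$, $a$ and $\sqrt a$ is absorbed by the sinks. The Cauchy-Schwarz inequality then bounds
\[
\int_{\bS}\big(8|\nabla a^{1/4}|^2+2a^{1/2}-a^{3/2}\big)
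\]
from above. The sharp Gagliardo-Nirenberg inequality of Del Pino and Dolbeault \cite{DD} bounds it from below, and the two bounds coincide. The link between that inequality and the Keller-Segel equation in the plane is due to Blanchet, Carlen and Carrillo \cite{BCC}, see also Carlen, Carrillo and Loss \cite{CCL}.

\section{Proof of Theorems}

From now on $\nabla$, $\dive$ and $\Delta$ are the operators of $\bS$. For a tangent field $w$ we put $Jw=x\times w$ and $\curl w=-\dive Jw$. Define
\begin{equation}\label{defs}
\zeta:=\curl v,\qquad B:=\Phi-\tfrac12f^2-f,\qquad L:=-\Delta+v\cdot\nabla .
\end{equation}
When working near one point $P=P_j$ we drop the index, and write $v_\rho=v\cdot\nabla\rho$ and $D_R^*=D_R\setminus\{P\}$. For a function $G$ of $\rho$ alone,
\begin{equation}\label{radial}
LG=-G''+(v_\rho-\cot\rho)\,G' .
\end{equation}

\begin{lem}\label{lem:sys}
For $(-1)$-homogeneous $u$ and $(-2)$-homogeneous $p$, (\ref{NS}) is equivalent to
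\begin{equation}\label{sys}
\dive v=-f,\qquad \nabla B=J(\nabla\zeta-\zeta v),\qquad Lf=2\Phi=f^2+2f+2B .
\end{equation}
Every solution also satisfies
\begin{equation}\label{sys2}
\Delta\zeta=\dive(\zeta v),\qquad \Delta f=\dive(fv)-2f-2B,\qquad LB=-\zeta^2 .
\end{equation}
\end{lem}
\begin{proof}
The first equation in (\ref{sys}) is the divergence condition. On $\bS$ the three dimensional vorticity is $\omega=\zeta x-J\nabla f$. Hence
\[
\omega\times u=\zeta Jv-f\nabla f+(v\cdot\nabla f)x,\qquad
\nabla_{\R^3}\times\omega=-J\nabla\zeta-\nabla f-(\Delta f)x,
\]
while $\nabla_{\R^3}\Phi=\nabla\Phi-2\Phi x$. The momentum equation says that the sum of these three vectors is zero. Its tangential and radial parts are the other two equations in (\ref{sys}).

The curl of the second equation in (\ref{sys}) gives the equation for $\zeta$. Its divergence gives $\Delta B=\zeta^2+v\cdot J\nabla\zeta=\zeta^2+v\cdot\nabla B$. The equation for $f$ follows from $\dive(fv)=v\cdot\nabla f-f^2$.
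\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

Throughout this subsection, $u$ is a solution on $\Sigma$ which satisfies (A) or (B) at each $P_j$. We first show that $B$ is constant and $f$ is bounded.

\begin{lem}\label{lem:est}
Near each $P_j$ we have $|\zeta|+|B|+|f|\le C\rho^{-2}$. If $f$ is integrable near $P_j$, then $f=o(\rho^{-2})$.
\end{lem}
\begin{proof}
Let $\mathcal B_r$ denote concentric discs in a smooth metric close to the Euclidean one. Suppose that in $\mathcal B_2$
\[
G=\dive W,\qquad \Delta G=\dive(GV)+cG+H,\qquad |W|+|V|+|c|+|H|\le M .
\]
We claim that $\|G\|_{W^{1,4}(\mathcal B_1)}\le C(M)$. Take a cutoff $\eta$ supported in $\mathcal B_2$ and equal to $1$ on $\mathcal B_{3/2}$, and set $X=\int\eta^2G^2$ and $Y=\int\eta^4|\nabla G|^2$. Testing the equation with $\eta^4G$ gives $Y\le C(X+1)$. Also
\[
X=-\int W\cdot\nabla(\eta^2G)\le C(X^{1/2}+Y^{1/2}).
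\]
So $X+Y\le C$, and $G$ is bounded in $L^4(\mathcal B_{3/2})$. The interior $L^4$ estimate for the Laplacian proves the claim.

Now take $x_0$ near $P_j$, let $\epsilon=\rho(x_0)/4$, and rescale the disc of radius $2\epsilon$ about $x_0$ to $\mathcal B_2$. By (\ref{growth}), $V=\epsilon v$ is bounded. By (\ref{sys2}), the claim applies to $G=\epsilon^2\zeta$. The second equation in (\ref{sys}) then bounds the rescaled gradient of $\epsilon^2B$ in $L^4(\mathcal B_1)$. Thus $B$ oscillates by at most $C\rho(x_0)^{-2}$ on the disc of radius $\epsilon$ about $x_0$. Summing over a chain of such discs leading away from $P_j$, we get $|B|\le C\rho^{-2}$.

The claim now applies to $G=\epsilon^2f$, which is therefore bounded in $C^{1/2}(\mathcal B_1)$. If $f$ is integrable, then $\|G\|_{L^1(\mathcal B_1)}\to0$ as $x_0\to P_j$. Hence $\sup_{\mathcal B_1}|G|\to0$.
\end{proof}

\begin{lem}\label{lem:B}
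Assume (B) at $P$. If $R$ is small, and $g\in C^2(\overline{D_R}\setminus\{P\})$ satisfies $g\le C\rho^{-2}$ and $Lg\le K/\rho$ for some constants $C$ and $K\ge0$, then
\[
\sup_{D_R^*}g\le\max_{\partial D_R}g+KR^{1/2}.
\]
\end{lem}
\begin{proof}
Choose $2<s<\kappa$ with $\rho v_\rho\le-\kappa$ near $P$. By (\ref{radial}), there is $c_0>0$ such that, for small $\rho$,
\begin{equation}\label{barriers}
L\rho^{-s}\ge c_0\rho^{-s-2},\qquad L\rho^{-1/2}\ge c_0\rho^{-5/2},\qquad L(-\rho^{1/2})\ge\rho^{-3/2}.
\end{equation}
For $\epsilon>0$, the function $\tilde g=g+K\rho^{1/2}-\epsilon\rho^{-s}$ satisfies $L\tilde g<0$ in $D_R^*$ and tends to $-\infty$ at $P$. So it attains its maximum on $\partial D_R$. Let $\epsilon\to0$.
\end{proof}

We shall use logarithmic cutoffs. Fix a smooth nondecreasing function $\vartheta$ which is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For large $n$, let $\eta_n=\vartheta(n^{-1}\ln\rho_j)$ near each $P_j$, and $\eta_n=1$ elsewhere. Then $\eta_n\in C_c^\infty(\Sigma)$, $\eta_n$ increases to $1$, and
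\begin{equation}\label{cutoff}
\int_{\bS}\big(|\nabla\eta_n|+|\nabla\eta_n|^2+|\Delta\eta_n|\big)\to0 .
\end{equation}
We also note that, by the divergence theorem,
\begin{equation}\label{flux}
Q_j(\rho')-Q_j(\rho)=\int_{\rho<\rho_j<\rho'}f .
\end{equation}

\begin{lem}\label{lem:A}
Assume (A) at $P$. Then $\sup_{D_R^*}B\le\max_{\partial D_R}B$ for all small $R$.
\end{lem}
\begin{proof}
Since $B\le\Phi+\frac12$, $B$ is bounded above near $P$. Since $(f+1)^2=2\Phi+1-2B$, Lemma \ref{lem:est} gives $|f|\le C/\rho$. By (\ref{flux}) and (A), it follows that $Q(\rho)\ge-C\rho$. Thus the mean $\bar v_\rho$ of $v_\rho$ over $\partial D_\rho$ satisfies $\bar v_\rho\le C$.

Let $g=(B-\max_{\partial D_R}B)_+$ in $D_R^*$. It is bounded and vanishes on $\partial D_R$. Testing $LB\le0$ with $\eta_n^2g$ and using $\dive v=-f$, we get
\[
\int\eta_n^2|\nabla g|^2\le-2\int\eta_ng\nabla\eta_n\cdot\nabla g+\int\eta_n\eta_n'\,g^2v_\rho-\frac12\int\eta_n^2g^2f,
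\]
where $\eta_n'=d\eta_n/d\rho\ge0$. By (\ref{growth}), the integral of $|v_\rho-\bar v_\rho|$ over $\partial D_\rho$ is bounded. Therefore
\[
\int_{\partial D_\rho}g^2v_\rho\le C\int_{\partial D_\rho}g^2+C\operatorname*{osc}_{\partial D_\rho}g^2\le C\int_{\partial D_\rho}\big(g^2+g|\nabla g|\big).
\]
Since $g$ is bounded, Young's inequality and (\ref{cutoff}) now give
\[
\int\eta_n^2|\nabla g|^2\le o(1)+C\int\frac{(\eta_ng)^2}{\rho}\le o(1)+CR\int|\nabla(\eta_ng)|^2,
\]
with $C$ independent of $n$ and $R$. The last step uses $\rho^{-1}\in L^{3/2}$ and the Sobolev inequality in $H^1_0(D_R)$. For small $R$ we can absorb the last term, up to $o(1)$. Letting $n\to\infty$ gives $\nabla g=0$, so $g=0$.
\end{proof}

\begin{lem}\label{lem:const}
$B$ is constant, $\zeta\equiv0$, and $f$ is bounded on $\Sigma$.
\end{lem}
\begin{proof}
At the points where (A) holds we apply Lemma \ref{lem:A}. At the others we apply Lemma \ref{lem:B} with $g=B$ and $K=0$, which is allowed by Lemma \ref{lem:est}. It follows that $B$ attains its supremum at a point of the connected set $\Sigma$. Since $LB=-\zeta^2\le0$, the strong maximum principle shows that $B$ is constant. Then $\zeta\equiv0$.

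Where (A) holds, $f$ is bounded because $(f+1)^2=2\Phi+1-2B$. Now let (B) hold at $P$. Since $L(-f)\le1-2B$, Lemmas \ref{lem:est} and \ref{lem:B} show that $f$ is bounded below near $P$. By (\ref{growth}), $Q$ is bounded, so (\ref{flux}) implies that $f$ is integrable near $P$. By Lemma \ref{lem:est}, $f=o(\rho^{-2})$.

Take $s$ and $c_0$ from (\ref{barriers}), and take $R$ so small that $|f|+2\le\frac12c_0\rho^{-2}$ in $D_R^*$. Let $H=M\rho^{-1/2}+\epsilon\rho^{-s}$, so that $LH\ge c_0\rho^{-2}H$. Choose $M$, independently of $\epsilon>0$, such that $H\ge f$ on $\partial D_R$ and $\frac12c_0\rho^{-2}H>2|B|$ in $D_R^*$.

Suppose that $t=\sup_{D_R^*} f/H>1$. Since $f/H\to0$ at $P$, the supremum is attained at an interior point. At that point $f=tH>H$ and
\[
c_0\rho^{-2}f\le tLH\le Lf\le\tfrac12c_0\rho^{-2}f+2|B|<c_0\rho^{-2}f,
\]
a contradiction. So $f\le H$, and letting $\epsilon\to0$ gives $f\le M\rho^{-1/2}$. Hence $Lf\le C/\rho$, and Lemma \ref{lem:B} shows that $f$ is bounded above.
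\end{proof}

Let $\bar f$ be the mean of $f$ over $\bS$, and let $\varphi\in C^1(\bS)\cap C^\infty(\Sigma)$ solve $-\Delta\varphi=f-\bar f$. By (\ref{flux}), $Q_j(\rho)$ has a limit $2\pi\sigma_j$ as $\rho\to0$. We have $\sigma_j\ge0$ under (A), and $\sigma_j>2$ under (B). Since $\zeta=0$, the circulation of $v$ along small circles about $P_j$ is a constant $2\pi\Gamma_j$. The divergence theorem and Stokes' theorem give
\begin{equation}\label{sums}
\bar f=-\frac12\sum_j\sigma_j,\qquad \sum_j\Gamma_j=0 .
\end{equation}
The radial part of $u^{\sigma,\Gamma}$ is the constant $-\frac12\sum_j\sigma_j$. Its tangential part is
\begin{equation}\label{v0}
v^{\sigma,\Gamma}=\frac12\sum_j\cot\frac{\rho_j}2\,\big(-\sigma_j\nabla\rho_j+\Gamma_jJ\nabla\rho_j\big),
\end{equation}
which has zero curl and has divergence $\frac12\sum_j\sigma_j$ in $\Sigma$.

\begin{lem}\label{lem:dec}
We have $v=\nabla\varphi+v^{\sigma,\Gamma}$. In particular, $v\cdot\nabla\rho_j=-\sigma_j/\rho_j+O(1)$ near $P_j$.
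\end{lem}
\begin{proof}
The field $v-\nabla\varphi-v^{\sigma,\Gamma}$ has zero curl and zero divergence in $\Sigma$. So its dual $1$-form is the real part of a holomorphic $1$-form on $\Sigma$. By (\ref{growth}), the latter has at most simple poles. Its residues vanish, because the flux and the circulation of the field about each $P_j$ are zero. A holomorphic $1$-form on $\bS$ is zero.
\end{proof}

It remains to determine $f$. The first step is a lower bound, obtained by the perturbation argument of Omori and Yau \cite{Omori,Yau}.

\begin{lem}\label{lem:a}
We have $1-2B\ge0$. With $\Lambda:=\sqrt{1-2B}$, the function $a:=f+1+\Lambda$ satisfies
\begin{equation}\label{eqa}
La=a(a-2\Lambda),
\end{equation}
and either $a\equiv0$ or $a>0$ in $\Sigma$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:dec} and $\sigma_j\ge0$, we have $v_\rho\le C$ near each $P_j$. Let $h\in C^\infty(\Sigma)$ equal $-\ln\rho_j-K\rho_j$ near $P_j$, where $K>C$. By (\ref{radial}),
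\[
Lh=-v_\rho\,(\rho^{-1}+K)+K\cot\rho+O(1)\ge0
\]
for small $\rho$. So $Lh$ is bounded below on $\Sigma$.

For $\epsilon>0$, the function $f+\epsilon h$ attains its minimum at some $x_\epsilon\in\Sigma$, and $f(x_\epsilon)\to\inf f$ as $\epsilon\to0$. At $x_\epsilon$ we have $L(f+\epsilon h)\le0$, hence
\[
(f+1)^2-(1-2B)=Lf\le C\epsilon .
\]
In the limit, $(\inf f+1)^2\le1-2B$. Thus $1-2B\ge0$ and $a\ge0$. Equation (\ref{eqa}) is the last equation in (\ref{sys}), and the alternative follows from the strong maximum principle.
\end{proof}

We use the following case of \cite[Theorem 1]{DD}. If $F\in L^4(\R^2)\cap L^6(\R^2)$ and $\nabla F\in L^2(\R^2)$, then
\begin{equation}\label{DD}
\pi\int_{\R^2}F^6\le\int_{\R^2}|\nabla F|^2\int_{\R^2}F^4,
\end{equation}
with equality exactly for the functions $F=c\,(s^2+|y-y_0|^2)^{-1/2}$, where $c\in\R$, $s>0$, $y_0\in\R^2$. The spherical form that we need follows by stereographic projection. For sharp inequalities of this type on spheres, see also \cite{GN}.

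\begin{lem}\label{lem:GN}
Let $g\in H^1(\bS)$ be bounded, nonnegative and not identically zero, and let $A=\frac1{4\pi}\int_{\bS}g^4$. Then
\[
\int_{\bS}g^6\le A\int_{\bS}\big(4|\nabla g|^2+g^2\big).
\]
If equality holds, then $g^4=A(1-|\beta|^2)(1-\beta\cdot x)^{-2}$ for some $|\beta|<1$.
\end{lem}
\begin{proof}
Fix $e\in\bS$, and put $t=e\cdot x$ and $\ell=1-t$. In the stereographic coordinate $y$ with pole $e$, we have $\ell=2/(1+|y|^2)$, and the area element is $\ell^2dy$. Let $F=\ell^{1/2}g$. Then
\[
\int_{\R^2}F^4=\int_{\bS}g^4,\qquad \int_{\R^2}F^6=\int_{\bS}(1-t)g^6 .
\]
The Dirichlet integral is conformally invariant, $\Delta\ell=2t$ and $|\nabla\ell|^2=1-t^2$. An integration by parts therefore gives
\[
\int_{\R^2}|\nabla F|^2=\int_{\bS}\Big((1-t)|\nabla g|^2+\frac{1-3t}4\,g^2\Big).
\]
We apply (\ref{DD}) with the poles $e$ and $-e$ and add. The terms containing $t$ cancel, which proves the inequality.

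If equality holds, then $F$ is an extremal of (\ref{DD}). So $g^{-2}$ is a positive multiple of $(s^2+|y-y_0|^2)/(1+|y|^2)$. This is an affine function of $x$ which is positive on $\bS$, so it is a multiple of $1-\beta\cdot x$ with $|\beta|<1$. Finally, the mean of $(1-\beta\cdot x)^{-2}$ is $(1-|\beta|^2)^{-1}$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:main}
If $f$ is not constant, then $\Lambda=1$, $\sigma_j=0$ for all $j$, and
\[
a=\frac{2(1-|\beta|^2)}{(1-\beta\cdot x)^2}\qquad\text{for some }0<|\beta|<1 .
\]
\end{lem}
\begin{proof}
By Lemmas \ref{lem:const} and \ref{lem:a}, $a$ is bounded and positive in $\Sigma$. Let $A>0$ be its mean, and let $g=a^{1/4}$. Since $\sigma_j\ge0$, the measures $\mu_n$ with density $\sigma_j\eta_n'/\rho_j$ near $P_j$, and zero elsewhere, are nonnegative. For bounded $G\in C^2(\Sigma)$, integration by parts, Lemma \ref{lem:dec} and (\ref{cutoff}) give
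\begin{equation}\label{absorb}
\int\eta_n\,(LG-fG)=-\int G\,\Delta\eta_n-\int G\,v\cdot\nabla\eta_n=\int G\,d\mu_n+o(1).
\end{equation}
We use this three times, recalling that $f=a-1-\Lambda$.

For $G=1$ we obtain
\begin{equation}\label{m0}
\lim_{n\to\infty}\int d\mu_n=4\pi(1+\Lambda-A).
\end{equation}
For $G=a$, (\ref{eqa}) gives $LG-fG=(1-\Lambda)a$. Hence
\begin{equation}\label{m1}
\lim_{n\to\infty}\int a\,d\mu_n=4\pi(1-\Lambda)A .
\end{equation}
Both limits are nonnegative, so $A\le1+\Lambda\le2$. For $G=2\sqrt a$ we have
\[
LG=\sqrt a\,(a-2\Lambda)+\tfrac12a^{-3/2}|\nabla a|^2,
\]
and therefore
\[
LG-fG=8|\nabla g|^2+2g^2-g^6 .
\]
Note that $\Lambda$ has cancelled. By the Cauchy-Schwarz inequality,
\[
\int\sqrt a\,d\mu_n\le\Big(\int d\mu_n\Big)^{1/2}\Big(\int a\,d\mu_n\Big)^{1/2}.
\]
So (\ref{absorb})--(\ref{m1}) and monotone convergence show that $\nabla g\in L^2(\Sigma)$, and that
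\begin{equation}\label{upper}
\int_{\bS}\big(8|\nabla g|^2+2g^2-g^6\big)\le8\pi\sqrt{A(1-\Lambda)(1+\Lambda-A)}\le4\pi\sqrt A\,(2-A).
\end{equation}
The last step is the inequality between the geometric and arithmetic means of $1-\Lambda$ and $1+\Lambda-A$.

Since $g$ is bounded, (\ref{cutoff}) shows that $\eta_ng$ converges in $H^1(\bS)$. Thus $g\in H^1(\bS)$. By Lemma \ref{lem:GN}, Jensen's inequality and $A\le2$,
\begin{equation}\label{lower}
\int_{\bS}\big(8|\nabla g|^2+2g^2-g^6\big)\ge\Big(\frac2A-1\Big)\int_{\bS}a^{3/2}\ge4\pi\sqrt A\,(2-A).
\end{equation}
Consequently, all the inequalities in (\ref{upper}) and (\ref{lower}) are equalities.

If $A<2$, equality in Jensen's inequality makes $a$ constant, contrary to our assumption. So $A=2$, and $\Lambda=1$. Then $\bar f=0$, and (\ref{sums}) gives $\sigma_j=0$ for all $j$. The formula for $a$ is the equality case of Lemma \ref{lem:GN}, and $\beta\ne0$ because $a$ is not constant.
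\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}.}
If $f$ is constant, then $\nabla\varphi=0$. By (\ref{sums}) and Lemma \ref{lem:dec}, $u=u^{\sigma,\Gamma}$. This is necessarily the case if (B) holds at some $P_j$, since then $\sigma_j>2$, which Lemma \ref{lem:main} excludes for nonconstant $f$. Theorem \ref{thm2} is proved.

Suppose that $f$ is not constant, so that $f=a-2$ with $a$ as in Lemma \ref{lem:main}. A direct computation gives
\[
-\Delta\big(-2\ln(1-\beta\cdot x)\big)=a-2 .
\]
So we may take $\varphi=\ln a$, and $fx+\nabla\varphi=u^\beta$. Moreover,
\begin{equation}\label{eqL}
-\Delta a+\nabla\varphi\cdot\nabla a=-a\Delta\varphi=a(a-2).
\end{equation}
Comparing this with (\ref{eqa}), we find $v^{0,\Gamma}\cdot\nabla a=0$.

Let $(\theta,\phi)$ be spherical coordinates with axis $e=\beta/|\beta|$. Since $a$ is a function of $\theta$ with nonzero derivative on $(0,\pi)$, the $1$-form dual to $v^{0,\Gamma}$ has the form $c(\theta,\phi)\,d\phi$ on $\Sigma\setminus\{\pm e\}$. It is closed and coclosed, so $\partial_\theta c=\partial_\phi c=0$. Thus $c$ is a constant $\Gamma_0$, and $v^{0,\Gamma}=\Gamma_0\,e\times x/|e\times x|^2$. This field is singular at $\pm e$ unless $\Gamma_0=0$. We have obtained (ii).

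Conversely, the fields in (i) satisfy (\ref{sys}) with $f$ constant, $\zeta=0$ and $\Phi=0$. By (\ref{eqL}), those in (ii) satisfy (\ref{sys}) with $\zeta=0$ and $B=0$, so that $\Phi=\frac12f^2+f$ is bounded. In both cases (\ref{growth}) and (A) hold.
\qed

\subsection{Proof of Theorem \ref{thm3}}

Put $f_0=-\frac12\sum_j\sigma_j$ and $\Lambda_0=-1-f_0>0$, and let $v^{\sigma,\Gamma}$ be given by (\ref{v0}). For an integrable function $b\ge0$ on $\bS$ with mean $\bar b$, let $\psi$ solve $\Delta\psi=b-\bar b$, and set
\[
v=v^{\sigma,\Gamma}+\nabla\psi,\qquad f=f_0+\bar b-b,\qquad \Lambda=\Lambda_0-\bar b,\qquad B=\tfrac12(1-\Lambda^2).
\]
Then $\dive v=-f$, $\zeta=0$ and $f+1=-(b+\Lambda)$. Hence (\ref{sys}) holds in $\Sigma$ if and only if
\begin{equation}\label{eqb}
\mathcal L_b\,b=0,\qquad\text{where}\quad \mathcal L_b:=-\Delta+(v^{\sigma,\Gamma}+\nabla\psi)\cdot\nabla+(2\Lambda+b).
\end{equation}
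In that case $\Phi=\frac12b(b+2\Lambda)$.

Write $\rho=\rho_1$, and fix $\delta\in(0,1)$ with $\delta<2-\sigma_1$. We call $b$ \emph{admissible} if $0\le b\le\rho^{\delta-2}$ on $\bS$ and $\bar b\le\Lambda_0/2$. The gradient of the Green's function of $\bS$ is bounded by a multiple of the inverse distance. So, uniformly for admissible $b$,
\begin{equation}\label{coef}
|\nabla\psi|\le C\rho^{\delta-1},\qquad \Lambda_0\le2\Lambda+b\le C\rho^{\delta-2}\qquad\text{on }\bS\setminus\{P_1\}.
\end{equation}
In particular, $v_\rho=-\sigma_1/\rho+O(\rho^{\delta-1})$ near $P_1$.

\begin{lem}\label{lem:bar}
There exist $R>0$ and continuous functions $0\le h_-\le h_+\le C\rho^{\delta-2}$ on $\bS\setminus\{P_1\}$ with the following properties.

(i) For every admissible $b$, $\mathcal L_bh_+\ge0$ in $\Sigma$ and $\mathcal L_bh_-\le0$ in $D_R^*(P_1)$.

(ii) Outside $D_R(P_1)$, $h_-=0$ and $h_+$ is constant.

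(iii) Near $P_1$, both functions are comparable to $\rho^{-\sigma_1}$ if $\sigma_1>0$, to $|\ln\rho|$ if $\sigma_1=0$, and to $1$ if $\sigma_1<0$.
\end{lem}
\begin{proof}
We take $R<1/2$ so small that $\overline{D_R(P_1)}$ contains no other $P_j$.

\textbf{Case 1}: $0\le\sigma_1<2$. In $D_R^*$ let
\[
G_\pm(\rho)=\int_\rho^R t^{-\sigma_1-1}\big(1\pm t^{\delta/2}\big)\,dt .
\]
Then $0\le G_\pm\le2\rho^{-\sigma_1}|\ln\rho|$. By (\ref{radial}) and (\ref{coef}),
\[
\mathcal L_bG_\pm=\rho^{-\sigma_1-2}\Big(\pm\frac\delta2\,\rho^{\delta/2}+O\big(\rho^\delta|\ln\rho|\big)\Big),
\]
uniformly in $b$ and $R$. For small $R$ we thus have $\pm\mathcal L_bG_\pm\ge0$ in $D_R^*$.

Let $h_-=G_-$, extended by zero. Let $h_+=\chi G_++M$, where $\chi$ is a cutoff supported in $D_R$ and equal to $1$ on $D_{R/2}$. On $D_R\setminus D_{R/2}$ we have $\mathcal L_bh_+\ge-C+\Lambda_0M$, and elsewhere $\mathcal L_bh_+\ge0$. It suffices to take $M$ large.

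\textbf{Case 2}: $\sigma_1<0$. Fix $0<\kappa<\min\{-\sigma_1,\delta\}$. Let $h_+=1$ and $h_-=(1-(\rho/R)^\kappa)_+$. By (\ref{radial}) and (\ref{coef}), in $D_R^*$,
\[
\mathcal L_bh_-\le\kappa\,(\rho/R)^\kappa\rho^{-2}\big(\kappa+\sigma_1+O(\rho^\delta)\big)+C\rho^{\delta-2}.
\]
This is negative for small $R$, since $(\rho/R)^\kappa\ge\rho^\kappa$ and $\kappa<\delta$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm3}.}
Take $\epsilon>0$ so small that $\epsilon h_+$ is admissible. For large $n$, let
\[
\Sigma_n=\bS\setminus\bigcup_j\overline{D_{1/n}(P_j)},\qquad
\mathcal K_n=\big\{b\in C(\overline{\Sigma_n}):\ \epsilon h_-\le b\le\epsilon h_+\big\}.
\]
Each $b\in\mathcal K_n$, extended by zero, is admissible. The coefficients of $\mathcal L_b$ are continuous on $\overline{\Sigma_n}$, and the one of order zero is positive. So the problem
\[
\mathcal L_b\tilde b=0\ \text{ in }\Sigma_n,\qquad \tilde b=\epsilon h_-\ \text{ on }\partial\Sigma_n,
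\]
has a unique solution in $W^{2,4}(\Sigma_n)$. The maximum principle and Lemma \ref{lem:bar} give $0\le\tilde b\le\epsilon h_+$ in $\Sigma_n$. Applied in $\Sigma_n\cap D_R(P_1)$, they also give $\tilde b\ge\epsilon h_-$.

Thus $b\mapsto\tilde b$ maps the closed convex set $\mathcal K_n$ into itself. It is continuous and compact by the $W^{2,4}$ estimate. By Schauder's theorem it has a fixed point $b_n$.

By (\ref{coef}) and interior estimates, a subsequence of $b_n$ converges in $C^1_{loc}(\Sigma)$ to a function $b$ with $\epsilon h_-\le b\le\epsilon h_+$. By dominated convergence, the means converge, and the fields $\nabla\psi_n$ converge at every point of $\Sigma$. Hence $b$ solves (\ref{eqb}) in $\Sigma$, and it is smooth there by elliptic regularity. We obtain a solution $u=fx+v$ on $\Sigma$. By (\ref{coef}), $v-v^{\sigma,\Gamma}=o(1/\rho_j)$ at every $P_j$.

The function $b$ is positive near $P_1$, and (\ref{eqb}) has no positive constant solution. So $\nabla f\not\equiv0$, and the vorticity $\omega=-J\nabla f$ is not identically zero. The statements on the head pressure follow from $\Phi=\frac12b(b+2\Lambda)$ and Lemma \ref{lem:bar}. Finally, $b\le\epsilon h_+$ and $b\not\equiv0$, so letting $\epsilon\to0$ produces infinitely many different solutions.
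\qed

\end{document}
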